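# Marginal density expansions at a degenerate boundary: the wings of the SABR model and the range of the SABR formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact right tail of the forward price density in the SABR model, for all $0<\beta<1$ and all correlations $-1<\rho<1$. If $\rho<0$ and the strike exceeds an explicit critical value, the most likely path runs along the absorbing boundary. In this region we prove one density expansion that covers both short times and large strikes. It is not of heat kernel type: in short time it reads $C\,T^{-3/8}\exp(-d^2/2T-C'T^{-1/2}-C''T^{-1/4})$. It follows that the leading-order SABR formula is correct up to the critical strike and false beyond it, and that the conjectured large-strike limit $\nu/(1-\beta)$ of the implied volatility holds if and only if $\rho\ge0$.

## 1 Introduction

Consider a diffusion with noise of size $\varepsilon$, and the density of its first $l$ coordinates at a fixed time. Deuschel, Friz, Jacquier and Violante [DFJV1, DFJV2] showed that, under a global non-degeneracy condition, this density has the form
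$$e^{-\Lambda/\varepsilon^2}e^{c/\varepsilon}\varepsilon^{-l}\,(C+O(\varepsilon)).\tag{1}$$
By scaling they deduced short time and tail asymptotics, in particular for the correlated Stein–Stein model. Their theory needs smooth coefficients. They end [DFJV2] by noting that coefficients with fractional powers are out of reach, and that in the Heston model (cf. [FGGS]) a formal use of (1) gives the wrong algebraic factor.

This paper treats the SABR model [HKLW], the market standard for interest rate options:
$$dF=\alpha F^\beta dW,\qquad d\alpha=\nu\alpha\,dZ,\qquad d\langle W,Z\rangle=\rho\,dt .$$
Here $F_0,\alpha_0,\nu>0$, $0<\beta<1$, $|\rho|<1$, and $F$ is absorbed at zero. Write $\sigma_{BS}(K,T)$ for the implied volatility, $k=\log(K/F_0)$, $\bar\rho=\sqrt{1-\rho^2}$, and
$$R(K)=\frac{\nu K^{1-\beta}}{(1-\beta)\alpha_0},\qquad R_0=R(F_0),\qquad \varsigma(R)=\sqrt{1+2\rho(R-R_0)+(R-R_0)^2}.$$
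Two asymptotic statements are attached to this model. The first is the *SABR formula*, whose leading order, in the form given in [BBF, Ob], is
$$\lim_{T\downarrow0}\sigma_{BS}(K,T)=\frac{\nu|k|}{d_H(R(K))},\qquad d_H(R)=\Big|\int_{R_0}^R\frac{du}{\varsigma(u)}\Big| .\tag{2}$$
The quantity $d_H$ is a distance in the hyperbolic plane [HLW, HL, Pa]. The second is the *wing conjecture*
$$\lim_{K\to\infty}\sigma_{BS}(K,T)=\frac{\nu}{1-\beta}.\tag{3}$$
It goes back to Piterbarg, and Benaim, Friz and Lee [BFL] proved it for $\rho=0$ from the moment bounds of [AP]. Henry-Labordère [HL] proposed it for every correlation. It is also the large-strike limit of (2).

Our main contribution is the sharp asymptotic form of the density, which decides both statements. For $\rho\ge0$ both are true. For $\rho<0$ both fail. There is a critical strike $K_*$, given by
$$R(K_*)=R_*:=\frac{R_0+|\rho|+\bar\rho\sqrt{R_0^2+2|\rho|R_0}}{\rho^2},\tag{4}$$
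such that (2) holds for $K\le K_*$, whereas
$$\lim_{T\downarrow0}\sigma_{BS}(K,T)=\frac{\nu k}{d_H(R_*)+\frac{1-\beta}{\bar\rho}\log(K/K_*)}\qquad\text{for }K>K_* .$$
This is strictly smaller than (2). At fixed maturity, (3) is replaced by
$$\sigma_{BS}(K,T)=\frac{\nu\bar\rho}{1-\beta}\Big(1-\frac{|\rho|\nu}{1-\beta}\sqrt{\frac{2\beta T}{k}}+O(k^{-3/4})\Big).\tag{5}$$

The mechanism is as follows. A high strike can only be reached with high volatility. When $\rho<0$, raising the volatility pushes the forward towards zero. For $K>K_*$ the geodesic behind (2) would cross zero, and the cheapest surviving path follows the boundary instead. The degeneracy of $F^\beta$ then creates a boundary layer, which produces the unusual exponents in our expansion.

Earlier work has treated the boundary mainly as a low-strike issue. This includes the mass at zero [GHJ], the failure of Riemannian methods near zero [DHT], and the exponentially small absorption probability in short time [CY, FJO]. Paulot [Pa] remarks that the heat kernel computation is valid as long as the geodesic does not reach the boundary. For $\rho=0$ there is an exact pricing formula [AKS]. Our starting point, the reduction to a one-dimensional diffusion given which the log-price is Gaussian, is known; see Barski, Polaczyk and Wiśniewolski [BPW] and also [PZ]. The value of the limit in (5) may already have been announced in a recent working paper, for which we have no reference. We know of no earlier statement of (4), of the correction in (5), or of the density expansions for $\rho\ne0$.

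Paths that follow an obstacle are classical in diffraction theory. For Brownian motion outside a convex body they give a correction of order $T^{-1/3}$ in the exponent [IK, Hs]. Here the drift is singular and oblique at the boundary, and the orders are $T^{-1/2}$ and $T^{-1/4}$ instead.

## 2 The main result

From now on we measure time in units of $\nu^{-2}$. To return to the original units, replace $T$ by $\nu^2T$ and multiply implied volatilities by $\nu$. Put
$$\gamma=\frac{\beta}{2(1-\beta)},\qquad R_t=R(F_t),\qquad Y_t=\log R_t .$$
Let $f(y,T)$ be the continuous density of $Y_T$ on $\{F_T>0\}$. For $\rho\ge0$ set $d=d_H$. For $\rho<0$ set $a=|\rho|$, $d_*=d_H(R_*)$ and
$$d(R)=\begin{cases}d_H(R),&R\le R_*,\\ d_*+\bar\rho^{-1}\log(R/R_*),&R>R_*.\end{cases}$$
The number $R_*$ is the larger root of $\varsigma(R)^2=\bar\rho^2R^2$. Hence $d>d_H$ beyond $R_*$.

**Theorem 1 (Negative correlation).** *Let $-1<\rho<0$ and*
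$$c_1=2a\sqrt\gamma,\qquad c_2=\sqrt{a\bar\rho/2}\;\gamma^{-1/4},\qquad c_3=\tfrac83\sqrt{2a/\bar\rho}\;\gamma^{3/4}.$$
*There are a constant $c_0=c_0(R_0,\beta,\rho)>0$ and a polynomial $\mathcal P$ of degree at most four, depending only on $\beta,\rho$, with the following property. Fix $T_0>0$ and $R_1>R_*$, and write $d=d(e^y)$ and $\lambda=d/(\bar\rho T)$. Then, as $\lambda\to\infty$, uniformly over $e^y\ge R_1$ and $0<T\le T_0$,*
$$f(y,T)\sim\frac{c_0}{T^{1/2}\lambda^{1/8}}\exp\Big\{-\frac{d^2}{2T}-c_1(d-d_*)\lambda^{1/2}-\big(c_2(d-d_*)+c_3\big)\lambda^{1/4}+d\,\mathcal P(\lambda^{-1/4})-\frac{c_1^2d_*^2}{8\bar\rho d}\Big\}.\tag{6}$$

The coefficients of $\mathcal P$ are obtained by a finite computation from the recursion (18) below.

**Theorem 2 (Non-negative correlation).** *Fix $T>0$ and let $y\to\infty$. If $0<\rho<1$, then*
$$f(y,T)\sim\frac{C_\rho}{\sqrt{2\pi T}}\exp\Big\{-\frac{(y-\log\frac{1+\rho}2+\frac T2)^2}{2T}\Big\},\qquad C_\rho=\sqrt{\frac2{1+\rho}}\Big(\frac{2\rho^2}{1+\rho}\Big)^{\gamma}e^{-\gamma\rho\arccos(\rho)/\bar\rho}.$$
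*If $\rho=0$, then*
$$f(y,T)\sim\frac{(R_0e^{-y})^{2\gamma+1}\,(y/T)^{\gamma+1}}{2^{\gamma}\,\Gamma(\gamma+\frac32)\sqrt T}\exp\Big\{-\frac{(y+\log2+\frac T2)^2}{2T}\Big\}.$$

Both theorems are proved in Section 5.

## 3 Short time and tail asymptotics

The first two corollaries are the special cases of (6) in which $y$, respectively $T$, is fixed.

**Corollary 3 (Short time).** *Let $\rho<0$ and $e^y>R_*$. Then, for some $C>0$,*
$$f(y,T)\sim C\,T^{-3/8}\exp\Big\{-\frac{d^2}{2T}-\frac{C'}{T^{1/2}}-\frac{C''}{T^{1/4}}\Big\}\quad\text{as }T\downarrow0,$$
*where $C'=c_1(d-d_*)(d/\bar\rho)^{1/2}$ and $C''=(c_2(d-d_*)+c_3)(d/\bar\rho)^{1/4}$.*

**Corollary 4 (Tail behaviour).** *Let $\rho<0$ and $T>0$. Then, for some $C>0$ and real $C_1,\dots,C_6$,*
$$f(y,T)\sim C\,y^{-1/8}\exp\Big\{-\frac{y^2}{2\bar\rho^2T}-\sum_{j=1}^6C_jy^{j/4}\Big\}\quad\text{as }y\to\infty,$$
*where $C_6=c_1\bar\rho^{-2}T^{-1/2}$ and $C_5=c_2\bar\rho^{-3/2}T^{-1/4}$.*

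**Corollary 5 (Implied volatility).** *Write $d=d(R(K))$.*

*(i) For all $|\rho|<1$ and $K\neq F_0$, $\sigma_{BS}(K,T)\to|k|/d$ as $T\downarrow0$. Thus (2) fails exactly when $\rho<0$ and $K>K_*$.*

*(ii) For $\rho<0$, uniformly in the regime of Theorem 1,*
$$\sigma_{BS}(K,T)=\frac kd\Big(1-\frac{c_1(d-d_*)}{\bar\rho d}\lambda^{-1/2}-\frac{c_2(d-d_*)+c_3}{\bar\rho d}\lambda^{-3/4}+O\Big(\frac{\log\lambda}\lambda\Big)\Big).$$
*In particular (5) holds.*

*(iii) For $\rho\ge0$ and fixed $T$, (3) holds with error $O(1/k)$.*

**Proof.** The forward is a martingale whose moments are bounded for $T\le T_0$; see the argument for (11) below. We use an elementary property of the Black–Scholes price of an out-of-the-money option with volatility $\sigma$. Its logarithm is
$$-\frac{k^2}{2\sigma^2T}+O(|k|+|\log T|)\tag{7}$$
when $k^2/T\to\infty$, with $T\le T_0$, $|k|$ bounded below and $\sigma$ in a compact subset of $(0,\infty)$.

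(ii) The logarithmic $y$-derivative of the right side of (6) is $-\lambda(1+o(1))$, and $\lambda$ increases with $y$. By dominated convergence,
$$\mathbb E(F_T-K)^+\sim\frac{Kf(\log R(K),T)}{(1-\beta)\lambda^2}.$$
The logarithm of this price equals the first three terms in the exponent of (6), up to $O(d+\log\lambda)$. Also $k\asymp d$, $|\log T|=O(\log\lambda)$ and $d^2/T=\bar\rho d\lambda$. Comparison with (7), using monotonicity in $\sigma$, gives (ii). For (5), insert $d=(1-\beta)k/\bar\rho+O(1)$.

(iii) By Theorem 2 the logarithm of the call price is $-(1-\beta)^2k^2/(2T)+O(k)$. Apply (7).

(i) By (7) it suffices to show that $T$ times the logarithm of the option price tends to $-d^2/2$. For $\rho<0$ and $K>K_*$ this was just shown. For $\rho\ge0$ or $K<K_*$ it follows from Lemma 8 below and
$$\epsilon\,\mathbb P(F_T>K+\epsilon)\le\mathbb E(F_T-K)^+\le\|F_T\|_q\,\mathbb P(F_T>K)^{1-1/q},$$
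together with the analogous bounds for puts. The case $K=K_*$ follows by monotonicity in $K$. ∎

## 4 Computational aspects

We rescale $\alpha$ so that it starts at $1$. Up to the absorption time $\zeta$, Itô's formula gives
$$dR=\alpha\,dW-\gamma\frac{\alpha^2}{R}\,dt,\qquad d\alpha=\alpha\,dZ.\tag{8}$$
Throughout, $T\le T_0$. The letters $c,C$ denote positive constants that do not depend on $T$, $y$ or the moment order $p$.

### 4.1 Polar coordinates

Let $h(z)=1-2\rho z+z^2$ and $z(x)=\sinh x+\rho(1-\cosh x)$. Then $z(\cdot)$ is an increasing bijection of $\mathbb R$ with $z(0)=0$, $z'^2=h(z)$ and $z''=z-\rho$. Put
$$\tau=\frac{z''}{z'}=\tanh(x-\operatorname{artanh}\rho),\qquad b=\frac\gamma{zz'},\qquad\chi=\log\frac z{z'},$$
so that $1-\tau^2=\bar\rho^2/h(z)$. Define $X$ and $S$ by $z(X)=R/\alpha$ and $e^S=\alpha z'(X)$, with initial values $x_0,s_0$. Then $Y=S+\chi(X)$, and (8) becomes
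$$dX=(\tfrac12\tau-b)(X)\,dt+dB,\qquad dS=-(\tau b)(X)\,dt+\sqrt{1-\tau(X)^2}\,dB',\tag{9}$$
with independent Brownian motions $B,B'$. We write $H_l$ for the first time at which $X$ hits $l$, so that $\zeta=H_0$.

Call an event *admissible* if it is determined by $(X_t)_{t\le T}$ and contained in $\{T<\zeta\}$. On $\{T<\zeta\}$ and given $X$, the variable $Y_T$ is Gaussian (cf. [BPW]) with mean and variance
$$\bar Y=s_0+\chi(X_T)-\int_0^T(\tau b)(X_t)\,dt,\qquad\Sigma=\int_0^T(1-\tau(X_t)^2)\,dt\le T.$$
For admissible $\mathcal E$, the density and the moments of $Y_T$ on $\mathcal E$ are
$$f_{\mathcal E}(y)=\mathbb E\big[(2\pi\Sigma)^{-1/2}e^{-(y-\bar Y)^2/2\Sigma};\mathcal E\big],\qquad M_{\mathcal E}(p)=\mathbb E[e^{pY_T};\mathcal E].$$

We need two a priori bounds. First, $1-\tau(x)^2\ge ce^{-2x}$ for $x\geq 0$, and $X_t\le x_0+B_t+t/2$. Hence
$$T/\Sigma\le C\exp\big(2\max_{t\le T}B_t\big)\quad\text{on }\{T<\zeta\}.\tag{10}$$
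Second, by (8) the process $\frac12\log(R^2+\alpha^2)$ has bounded drift, and its quadratic variation grows at rate at most $C\alpha^2/(R^2+\alpha^2)\le C(1-\tau(X)^2)$. So $\sup_{t\le T_0}R_t$ has all moments and $F$ is a martingale. The exponential supermartingale of this process also gives, for $p,\epsilon>0$,
$$\mathbb E[R_T^p;\ \Sigma\le\epsilon T,\ T<\zeta]\le\exp(Cp+C\epsilon p^2T).\tag{11}$$

### 4.2 From moments to densities

Conditional Gaussianity allows us to recover the density from real moments alone.

**Lemma 6.** *Consider a sequence of quadruples $(\mathcal E,T,p,y)$ with $\mathcal E$ admissible and $p\to\infty$. Assume that $M_{\mathcal E}(p)\ge\exp(cp^2T-Cp)$ and that, for some $v>0$ and every real $u$,*
$$e^{-uy/\sqrt T}M_{\mathcal E}(p+u/\sqrt T)/M_{\mathcal E}(p)\to e^{vu^2/2}.$$
*Then $f_{\mathcal E}(y)\sim(2\pi vT)^{-1/2}e^{-py}M_{\mathcal E}(p)$.*

**Proof.** Let $\tilde{\mathbb P}$ have density $e^{pY_T}1_{\mathcal E}/M_{\mathcal E}(p)$. Under $\tilde{\mathbb P}$, the variable $(Y_T-y)/\sqrt T$ converges in law to $N(0,v)$. We must show that its density at $0$ converges as well.

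By (10), $\mathbb E[(T/\Sigma)^2;\Sigma\le\epsilon T,T<\zeta]\le Ce^{-2L(\epsilon)/T}$, where $L(\epsilon)\to\infty$ as $\epsilon\to0$. The Cauchy–Schwarz inequality and (11) give
$$\tilde{\mathbb E}[T/\Sigma;\Sigma\le\epsilon T]\le C\exp\big(Cp-(c-C\epsilon)p^2T-L(\epsilon)/T\big).$$
For small fixed $\epsilon$ this is bounded, by the inequality of arithmetic and geometric means. Thus $\tilde{\mathbb E}[T/\Sigma]\le C$.

Under $\tilde{\mathbb P}$ and given $X$, the variable $Y_T$ is still Gaussian with variance $\Sigma$. The characteristic function of $(Y_T-y)/\sqrt T$ is therefore bounded by $\tilde{\mathbb E}e^{-u^2\Sigma/2T}\le\min(1,C/u^2)$. Fourier inversion and dominated convergence finish the proof. ∎

### 4.3 The optimal paths

In the coordinates $((R-\rho\alpha)/\bar\rho,\ \alpha)$, the metric of (8) is that of the Poincaré half-plane. In polar coordinates it is $dx^2+ds^2/(1-\tau^2)$. The state space is the wedge $\{R>0\}=\{x>0\}$.

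We use the standard short time large deviation principle for diffusions with bounded Lipschitz coefficients. It has speed $1/T$, and its good rate function is the energy of the path, which is at least half its squared length [DZ, Section 5.6].

**Lemma 7.** *Let $0<\bar R\ne R_0$. Exactly one geodesic arc from the starting point meets $\{R=\bar R\}$ orthogonally, and its length is $d_H(\bar R)$. It lies in $\{R>0\}$ if $\rho\ge0$ or $\bar R<R_*$. It enters $\{R<0\}$ if $\rho<0$ and $\bar R>R_*$.*

**Proof.** The target is a Euclidean ray from $(\bar R/\bar\rho,0)$. The geodesics orthogonal to it are the half-circles centred at that point. They are the gradient lines of $\bar X=z^{-1}((R-\bar R)/\alpha)$, a function with unit gradient whose initial value has modulus $d_H(\bar R)$.

The circle through the starting point has radius $r=\varsigma(\bar R)/\bar\rho$. On it, $R=\bar R+r(\bar\rho\cos\vartheta+\rho\sin\vartheta)$ with $0<\vartheta<\pi$. This function has a local minimum only if $\rho<0$. The minimum is then at $\cot\vartheta=-\bar\rho/a$ and has the value $\bar R-r$.

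For $\rho<0$ the arc runs from $\cot\vartheta=-(\bar R-R_0-a)/\bar\rho$ to $\cot\vartheta=a/\bar\rho$. So it contains the minimum if and only if $\bar R\ge R_0+1/a$. The quadratic $\varsigma(R)^2-\bar\rho^2R^2$ is negative at $R_0+1/a$, and its larger root is $R_*$. For $\bar R\ge R_0+1/a$, the sign of $\bar R-r$ is therefore that of $R_*-\bar R$. ∎

**Lemma 8.** *Assume $\rho\ge0$ or $\bar R<R_*$. As $T\downarrow0$, the quantities $T\log\mathbb P(R_T>\bar R)$ for $\bar R>R_0$, and $T\log\mathbb P(R_T<\bar R)$ for $0<\bar R<R_0$, tend to $-d_H(\bar R)^2/2$.*

**Proof.** The lower bound is the large deviation bound in a relatively compact neighbourhood of the arc of Lemma 7. For the upper bound, note that before absorption
$$d\bar X=d\bar B+\Big(\tfrac12\tau(\bar X)-\frac{\gamma\alpha}{Rz'(\bar X)}\Big)dt$$
for a Brownian motion $\bar B$. If $\bar R>R_0$, then $\bar X$ must rise by $d_H(\bar R)$, and its drift is at most $\frac12$. If $\bar R<R_0$, it must fall by $d_H(\bar R)$. Until it has done so, its drift is bounded as long as $\alpha\le N$. Finally $\mathbb P(\max_{t\le T}\alpha_t>N)\le e^{-(\log N)^2/2T}$, which is negligible for large $N$. ∎

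Now let $\rho<0$. Then $\tau$ increases from $a$ to $1$ on $[0,\infty)$, and $\chi<0$. Put
$$D=\tau^2-a^2=\frac{\bar\rho^2z(z+2a)}{h(z)},\qquad A(x)=\int_0^x\sqrt D,\qquad\Theta(x)=\int_0^x\frac1{\sqrt D}.$$
We have $\chi'=(1+az)/(zz')$, and hence $\chi'^2-A'^2=(1-\bar\rho^2z^2)/z^2$. So $\chi-A$ has a unique, non-degenerate maximum, at the point $x_1$ with $z(x_1)=1/\bar\rho$. We claim that
$$\Theta(x_0)+\Theta(x_1)=\frac{d_*}{\bar\rho},\qquad y_\circ:=s_0-A(x_0)+(\chi-A)(x_1)=\log R_*-\bar\rho d_*.\tag{12}$$
To see this, substitute $z+a=a\cosh\ell$. This gives
$$\Theta=\ell/\bar\rho,\qquad A=\bar\rho\ell-\log\frac{\cosh\ell+\bar\rho\sinh\ell}{z'}.$$
At $x_0$ we have $\cosh\ell_0+\bar\rho\sinh\ell_0=aR_*$. At $x_1$ we have $\cosh\ell_1+\bar\rho\sinh\ell_1=\bar\rho z'^2/a$ and $e^{\ell_1}=(1+a)(1+\bar\rho)/(a\bar\rho)$. Finally $e^{d_*}=((1+\bar\rho)R_*-R_0-a)/(1-a)=e^{\ell_0+\ell_1}$. These identities give (12). In particular,
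$$\bar\rho\,d(e^y)=y-y_\circ\qquad\text{for }e^y\ge R_*.\tag{13}$$

**Lemma 9.** *Let $\rho<0$, $e^y>R_*$ and $0<\eta<x_0$. The minimal length of a path in $\{x\ge\eta\}$ from the starting point to $\{R=e^y\}$ is strictly larger than $d(e^y)$.*

**Proof.** Since $(1-\tau^2)+D=\bar\rho^2$, the Cauchy–Schwarz inequality bounds $\dot s+A'(x)|\dot x|$ by $\bar\rho$ times the speed. Suppose a path in $\{x\ge0\}$ touches $\{x=0\}$ and ends at a point $(x,s)$ with $s+\chi(x)=y$. Then $\bar\rho$ times its length is at least
$$s-s_0+A(x_0)+A(x)\ge y-y_\circ=\bar\rho\,d(e^y).$$
Shortest paths to the target exist in both closed sets $\{x\ge0\}$ and $\{x\ge\eta\}$. A shortest path in $\{x\ge0\}$ that avoided the boundary would be a geodesic orthogonal to the target, and Lemma 7 excludes this. So every shortest path in $\{x\ge0\}$ touches the boundary, and the minimum over $\{x\ge\eta\}$ is strictly larger. ∎

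Equality in the Cauchy–Schwarz step holds when $\dot s=(1-\tau^2)/\bar\rho$ and $|\dot x|=A'/\bar\rho$. One such path descends from $x_0$ to $0$, follows the boundary for a length $d-d_*$, and climbs to $x_1$. Thus $d$ is the distance to the target *within the closed wedge*.

## 5 Proof of the expansions

### 5.1 The case of non-negative correlation

We prove Theorem 2. The idea is that high moments hardly depend on the initial value, so the ratio $R/\alpha$ may be started in equilibrium.

Consider the equation
$$d\tilde R=\alpha\,dW-\alpha\,\psi(\tilde R/\alpha)\,dt.\tag{14}$$
Let $\mathbb Q^p$ have density $\alpha_T^pe^{-p(p-1)T/2}$. Under $\mathbb Q^p$, the ratio $\tilde R/\alpha$ has generator $\frac12h\partial_z^2-((p-1)(z-\rho)+\psi)\partial_z$. Its invariant law is
$$\mu_p(dz)\propto h(z)^{-p}\exp\Big(-2\int^z\psi/h\Big)dz.$$
Let $\hat R$ solve (14) with an independent initial value of law $\mu_p$. Then $\mathbb E(\hat R_T^+)^p=e^{p(p-1)T/2}\mu_p(z_+^p)$.

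For both choices of $\psi$ below, $\psi'$ is bounded below, $\|\hat R_0\|_p\le C$ and $\mu_p(z_+^p)\ge c^p$. Let $\tilde R$ start at $R_0$. The difference $\tilde R-\hat R$ has no martingale part, so Gronwall's lemma gives $|\tilde R_T-\hat R_T|\le C|R_0-\hat R_0|$. By Minkowski's inequality, $\|\tilde R_T^+\|_p/\|\hat R^+_T\|_p=1+O(e^{-pT/2})$. Hence
$$\mathbb E(\tilde R_T^+)^p\sim e^{p(p-1)T/2}\mu_p(z_+^p)\qquad\text{as }p\to\infty.\tag{15}$$

**Positive correlation.** Let $z_-=\frac12\min(\rho,R_0)$ and $\psi(z)=\gamma/\max(z,z_-)$ on $\mathbb R$. The function $1/h$ is maximal at $z=\rho$, and $z/h$ is maximal at $z=1$. Laplace's method gives
$$\mu_p(z_+^p)\sim\Big(\frac{1+\rho}2\Big)^p\sqrt{\frac2{1+\rho}}\exp\Big(-2\gamma\int_\rho^1\frac{dz}{zh(z)}\Big)=C_\rho\Big(\frac{1+\rho}2\Big)^p .$$

By comparison $R\le\tilde R^+$, with equality until the time $H$ at which the ratio hits $z_-$. The ratio is monotone in its starting point. Started from $z_-$, the $p$-th moment of its positive part under $\mathbb Q^p$ is therefore at most $\mu_p(z_+^p)/\mu_p([z_-,\infty))$ at all times, and $\mu_p([z_-,\infty))\to1$. By the strong Markov property, replacing $\tilde R^+$ by $R$ in (15) causes a relative error $O(\mathbb Q^p(H\le T))$.

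On $[z_-,\frac32z_-]$ the drift of the ratio is at least $cp$. So the generator applied to $(\frac32z_--z)_+^3$ is at most $C/p$ on $[z_-,\infty)$, and Dynkin's formula gives $\mathbb Q^p(H\le T)\le C/p$. We conclude that
$$\mathbb ER_T^p\sim C_\rho\Big(\frac{1+\rho}2\Big)^pe^{p(p-1)T/2}.$$
Now apply Lemma 6 with $\mathcal E=\{T<\zeta\}$, $v=1$ and $p=(y-\log\frac{1+\rho}2)/T+\frac12$.

**Zero correlation.** Change measure with the density $F_T/F_0=(R_T/R_0)^{2\gamma+1}$. The law of $\alpha$ is unchanged. The process $R$ now stays positive and solves (14) with $\psi(z)=-(\gamma+1)/z$. Hence $\mu_p(dz)\propto h^{-p}(z^2/h)^{\gamma+1}dz$ on $(0,\infty)$. Laplace's method, at $z=1$ in the numerator and at $z=0$ in the denominator, gives
$$\mu_p(z^p)\sim\frac{2^{-p-\gamma-1}\sqrt{2\pi/p}}{\frac12\Gamma(\gamma+\frac32)\,p^{-\gamma-3/2}}.$$
By (15), under the original measure $\mathbb ER_T^{p+2\gamma+1}\sim R_0^{2\gamma+1}e^{p(p-1)T/2}\mu_p(z^p)$. Apply Lemma 6 at the order $p+2\gamma+1$, with $p=(y+\log2)/T+\frac12$. This proves Theorem 2. ∎

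### 5.2 The case of negative correlation

Let $m>0$ solve $m'/m=\frac12\tau-b$. Integrate out $B'$ in (9), and remove the drift of $X$ by Girsanov's theorem. For admissible $\mathcal E$ this gives
$$M_{\mathcal E}(p)=\frac{e^{ps_0+\bar\rho^2p^2T/2}}{m(x_0)}\;\mathbb E^{BM}_{x_0}\Big[e^{-\int_0^TV_p(X_t)dt}\,G_p(X_T);\mathcal E\Big],\tag{16}$$
where $X$ is now a Brownian motion killed at $0$, and
$$V_p=\tfrac12p^2D+p\,\tau b+U,\qquad U=\frac{m''}{2m},\qquad G_p=me^{p\chi}.$$
We can write $D=xD_1$, $\tau b=b_1/x$ and $U=U_1/x^2$. The functions $D_1,b_1,U_1$ are real analytic near $[0,\infty)$, the first two are positive there, and
$$D_1(0)=2a\bar\rho^2,\qquad b_1(0)=a\gamma,\qquad U_1(0)=\tfrac12\gamma(\gamma+1).$$
As $x\to\infty$, the functions $D$, $\tau b$, $U$ converge, and their derivatives decay exponentially. In particular $U$ is bounded below.

Near zero, $V_p\approx a\bar\rho^2p^2x+a\gamma p/x$. The second term comes from the drift along the boundary. It creates a well at
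$$x_*=v_*p^{-1/2},\qquad v_*=\sqrt\gamma/\bar\rho .$$

#### 5.2.1 Constructing the ground state

**Proposition 10.** *There are numbers $e_0=2\bar\rho c_1$, $e_1=2\bar\rho c_2$, $e_2,\dots,e_6$, depending only on $\beta,\rho$, such that the following holds with $E_p=\frac12\sum_{j=0}^6e_jp^{3/2-j/4}$. For large $p$ there is a smooth $\varphi>0$ on $(0,\infty)$ with $\varphi(x_*)=1$ such that, writing $w=-\varphi'/\varphi$ and $\tilde V=\varphi''/(2\varphi)$:*

*(a) $\tilde V=V_p-E_p+O(p^{-1/4})$, uniformly on $(0,\infty)$.*

*(b) $\operatorname{sgn}(x-x_*)\,w\ge cp^{5/8}$ for $|x-x_*|\ge p^{-5/8}$, and $|w|\le Cp^{5/8}$ otherwise. Moreover $\varphi\le C$ and $\|\varphi\|_2^2\sim Cp^{-5/8}$.*

*(c) $-w\le C(\sqrt{p/x}+1/x)$ everywhere, $-w\ge1/x$ near $0$, and $w\le Cp\sqrt x$ on $[x_*,\infty)$.*

*(d) Fix $0<\theta<v_*$ and let $l_0=(v_*+\theta)p^{-1/2}$. Then $\varphi(l_0)\ge c\exp(-C\theta^2p^{1/4})$, with $C$ independent of $\theta$. For large $p$ we have $w\ge c_\theta pA'$ and $\tilde V\ge c_\theta p^2(x\wedge1)$ on $[l_0,\infty)$. Also $w/(pA')\to1$ uniformly on $[\eta,\infty)$, for each $\eta>0$.*

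*(e) Locally uniformly on $(0,\infty)$, for a continuous function $C(x)>0$,*
$$\varphi(x)\sim C(x)\,p^{-1/8}\exp\Big(-pA(x)+\frac{E_p}p\Theta(x)-\frac{c_3}2p^{1/4}\Big).$$

**Proof.** Put $Q=2(V_p-E_p)$. Since $2\tilde V=w^2-w'$, we look for an approximate solution of $w^2-w'=Q$. We build it in three regions and glue the pieces.

*The well.* Let $\hbar=p^{-1/4}$, $x=\hbar^2v$, $w=\hbar^{-3}\omega(v)$ and $2E_p=\hbar^{-6}e$. The equation becomes
$$\omega^2-\hbar\omega'=\mathcal V-e,\qquad\mathcal V=vD_1(\hbar^2v)+\frac{2b_1(\hbar^2v)}v+\frac{2\hbar^2U_1(\hbar^2v)}{v^2}.\tag{17}$$
We solve it by the usual WKB series at a non-degenerate minimum (cf. [DS, Chapter 3]). Expand $\mathcal V=\sum\hbar^j\mathcal V_j(v)$. Then $\mathcal V_0=2a(\bar\rho^2v+\gamma/v)$ and $\mathcal V_1=0$. Take
$$e_0=\mathcal V_0(v_*)=4a\bar\rho\sqrt\gamma,\qquad\omega_0=\sqrt{2a}\,\bar\rho\,\frac{v-v_*}{\sqrt v},$$
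so that $\omega_0^2=\mathcal V_0-e_0$. For $j\ge1$ define $\omega_j$ by
$$2\omega_0\omega_j=\mathcal V_j-e_j+\omega_{j-1}'-\sum_{i=1}^{j-1}\omega_i\omega_{j-i},\tag{18}$$
where $e_j$ is chosen so that the right side vanishes at $v_*$. Each $\omega_j$ is then analytic on $(0,\infty)$, and $e_1=\omega_0'(v_*)=2\bar\rho c_2$. The function $\hat w=\hbar^{-3}\sum_{j\le6}\hbar^j\omega_j$ satisfies $\hat w^2-\hat w'=Q+O(\hbar)$, locally uniformly in $v$.

*To the right of the well.* On $[l_0,\infty)$ we have $Q\asymp p^2(x\wedge1)$, with constants depending on $\theta$. For bounded $v$ this follows from (17). For large $v$ it holds because $p^2D$ dominates the other terms. On the same interval $|Q'|\le Cp^2e^{-cx}$ and $|Q''|\le Cp^2e^{-cx}/x$. Consequently
$$I:=\int_{2x_*}^\infty\big|Q^{-1/4}(Q^{-1/4})''\big|\le\frac Cp\int_{2x_*}^\infty x^{-5/2}dx=O(\hbar).$$
The Liouville–Green theorem [Ol, Chapter 6, Theorem 2.1] provides a solution of $\varphi_+''=Q\varphi_+$ on $[2x_*,\infty)$ of the form
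$$\varphi_+=Q^{-1/4}e^{-\int^x\sqrt Q}\,(1+r),\qquad |r|,\ \tfrac12Q^{-1/2}|r'|\le e^{I/2}-1.\tag{19}$$
Thus $w_+=-\varphi_+'/\varphi_+=\sqrt Q\,(1+O(\hbar))$.

*To the left of the well.* On $(0,x_*/2]$ we have $cp^{3/2}\le Q\le C(p/x+x^{-2})$. Define
$$\varphi_-(x)=\mathbb E_x^{BM}\Big[\exp\Big(-\frac12\int_0^{H_{x_*/2}}Q(X_t)\,dt\Big);\ H_{x_*/2}<H_0\Big].$$
This is a positive convex solution of $\varphi_-''=Q\varphi_-$ that vanishes at $0$. So $w_-=-\varphi_-'/\varphi_-$ satisfies $-w_-\ge1/x$. Integrating $(\varphi_-'^2)'=Q(\varphi_-^2)'$ shows that $-w_-\ge cp^{3/4}$. Let $\bar Q$ be the maximum of $Q$ on $[x/2,x]$. Comparison for the Riccati equation on this interval gives
$$-w_-(x)\le\sqrt{\bar Q}\coth(\sqrt{\bar Q}\,x/2)\le C(\sqrt{p/x}+1/x).$$

*Gluing.* The difference $\Delta=w_\pm-\hat w$ solves $\Delta'=(w_\pm+\hat w)\Delta+O(\hbar)$. The coefficient $w_\pm+\hat w$ has size $\asymp\hbar^{-3}$. It is positive on $[2x_*,4x_*]$ and negative on $[x_*/4,x_*/2]$. Integrate backwards from $4x_*$ and forwards from $x_*/4$, where $\Delta=O(\hbar^{-3})$. This gives $\Delta=O(\hbar^4)$ and $\Delta'=O(\hbar)$ on $[2x_*,3x_*]$ and on $[x_*/3,x_*/2]$.

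On these two intervals, interpolate between $\hat w$ and $w_\pm$ with fixed cutoff functions of $v$. Call the result $w$, and set $\varphi=\exp(-\int_{x_*}^xw)$. Then (a) holds. On $[x_*/3,3x_*]$ we have $w=\hbar^{-3}(\omega_0+\hbar\omega_1+O(\hbar^2))$. Together with the bounds on $w_\pm$ and $Q$, this gives (b), (c) and (d). The norm in (b) comes from Laplace's method at $v_*$.

*Proof of (e).* For $x\ge3x_*$ put $u=\hbar^2/x$. Then $\sqrt Q=p\sqrt x\,J(u,x,\hbar)$, where
$$J^2=D_1(x)-eu+2b_1(x)u^2+2\hbar^2U_1(x)u^3 .$$
Regard $u,x,\hbar$ as independent variables. We have $J(u,0,0)=\sqrt{2a}\,\bar\rho(1-v_*u)$ and $J(0,x,0)=\sqrt{D_1(x)}$. So, for any $\bar x$, the function $J$ is smooth near the compact set
$$\{\hbar=0,\ ux=0,\ 0\le u\le1/(3v_*),\ 0\le x\le\bar x\},$$
and the curve $ux=\hbar^2$ approaches this set. Since $J(u,0,0)$ is affine in $u$, Taylor's formula gives
$$J=\sqrt{D_1}-\frac{eu}{2\sqrt{D_1}}+u^2(xJ_1+\hbar J_2)$$
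with $J_1,J_2$ bounded and continuous. Therefore
$$\int_{3x_*}^{\bar x}\sqrt Q=\Big[pA-\frac{E_p}p\Theta\Big]_{3x_*}^{\bar x}+\int_{3x_*}^{\bar x}\frac{J_1\,dx}{\sqrt x}+\int_{3v_*}^{\bar x/\hbar^2}\frac{J_2\,dv}{v^{3/2}} .$$
By dominated convergence, the last two integrals converge as $\hbar\to0$, locally uniformly in $\bar x>0$.

Let $\Omega(v)=\sqrt{2a}\,\bar\rho\,(\frac23v^{3/2}-2v_*v^{1/2})$, a primitive of $\omega_0$. Up to terms that converge as $\hbar\to0$,
$$\Big(pA-\frac{E_p}p\Theta\Big)(3x_*)=\frac{\Omega(3v_*)}\hbar,\qquad\log\varphi(3x_*)=\frac{\Omega(v_*)-\Omega(3v_*)}\hbar .$$
Finally, $\Omega(v_*)=-c_3/2$, and $(Q(3x_*)/Q(\bar x))^{1/4}\sim Cp^{-1/8}D(\bar x)^{-1/4}$. Now (e) follows from (19). ∎

#### 5.2.2 Checking that the ground state dominates

The spectral gap is of order $p^{5/4}$, while $T$ may be of order $1/p$ and $1/\varphi(x_0)$ is of order $e^{cp}$. So the gap alone is not enough. We must show that the path has time to reach the well and to return, and this is where the critical strike enters.

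**Proposition 11.** *For each $\delta>0$ there is $\eta\in(0,x_0)$ such that, with $\mathcal E=\{H_\eta\le T<\zeta\}$,*
$$M_{\mathcal E}(p)\sim Cp^{-1/8}e^{\Phi(p)},\qquad\Phi(p)=py_\circ+\tfrac12\bar\rho^2p^2T-E_pT+c_1d_*p^{1/2}+(c_2d_*-c_3)p^{1/4}.$$
*This holds as $p\to\infty$, uniformly over $T\le T_0$ with $pT\ge d_*/\bar\rho+4\delta$. The constant $C$ depends only on $R_0,\beta,\rho$.*

**Proof.** We choose small constants $\theta,\epsilon,\eta$, in this order.

*Step 1: change of measure.* Let $\mathbb P^\varphi$ be the law of $dX=-w(X)dt+dB$. By (b) and (c), this diffusion reaches neither $0$ nor $\infty$. It is reversible with respect to $\mu=\varphi^2dx/\|\varphi\|_2^2$. Let $\varpi$ be the probability measure proportional to $G_p\varphi\,dx$, and let $g=d\varpi/d\mu$. By (16), (a) and Girsanov's theorem,
$$M_{\mathcal E}(p)\sim e^{ps_0+\bar\rho^2p^2T/2-E_pT}\;\frac{\varphi(x_0)\int G_p\varphi}{m(x_0)\|\varphi\|_2^2}\;\mathbb E^\varphi_{x_0}[g(X_T);H_\eta\le T].\tag{20}$$

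We evaluate $\int G_p\varphi$ by Laplace's method at $x_1$, using (e). Small $x$ are negligible, because there $\varphi\le C$ and $G_p\le Ce^{(p-\gamma)\chi}$, with $\chi(0+)=-\infty$. Large $x$ are negligible, because there $(\log G_p\varphi)'\le-cp$. On the scale $x-x_1\asymp p^{-1/2}$, the variation of $E_p\Theta(x)/p$ only changes the constant. Thus
$$\int G_p\varphi\sim Cp^{-5/8}\exp\Big(p(\chi-A)(x_1)+\frac{E_p}p\Theta(x_1)-\frac{c_3}2p^{1/4}\Big).$$
The same estimates show that, outside any fixed neighbourhood of $x_1$,
$$\varpi(dx)\le e^{-cp(1+x)}dx.\tag{21}$$
By (b), (e) and (12), the factor in front of the expectation in (20) is asymptotic to $Cp^{-1/8}e^{\Phi(p)}$. It remains to show that the expectation tends to $1$.

For small $\eta$, (c) shows that $(\log g)'=m'/m+p\chi'+w>0$ on $(0,2\eta]$. Moreover
$$p^{-1}\log g(2\eta)\to(\chi+A)(2\eta)-(\chi-A)(x_1)<0.$$
So the event $\{X_T<2\eta\}$ contributes $o(1)$.

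*Step 2: kernel bounds.* Let $q^l_t$ be the symmetric transition density, with respect to $\mu$, of the $\varphi$-diffusion killed at the level $l\ge0$. Write $q_t=q^0_t$. For $x,x'>l$, the Feynman–Kac formula gives
$$q_t^l(x,x')\le\frac{\|\varphi\|_2^2}{\varphi(x)\varphi(x')}\,\frac{e^{-(x-x')^2/2t}}{\sqrt{2\pi t}}\,\exp\Big(-t\inf_{(l,\infty)}\tilde V\Big).\tag{22}$$

By (b), the $\mu$-mass beyond any point $x$, on the side away from $x_*$, is at most $Cp^{-5/8}$ times the density of $\mu$ at $x$. Integration by parts and the Cauchy–Schwarz inequality then give $\|u-u(x_*)\|_{L^2(\mu)}\le Cp^{-5/8}\|u'\|_{L^2(\mu)}$. So the spectral gap is at least $cp^{5/4}$.

Since $\tilde V\ge-Cp^{3/2}$, the last factor in (22) is bounded for $t\le t_0:=p^{-2}$. For $t\ge t_0$, the spectral theorem gives
$$|q_t(x,x')-1|\le e^{-cp^{5/4}(t-t_0)}\sqrt{q_{t_0}(x,x)\,q_{t_0}(x',x')}.$$
Write $x^+=x+1/p$. For $x\in[x_*,1]$ we have $\varphi(x^+)\ge c\varphi(x)$ by (c). Hence, for such $x$ and all $t>0$,
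$$|q_t(x,x^+)-1|\le Cp\,\varphi(x)^{-2}e^{-cp^{5/4}t}.$$
By (d) we can therefore fix $\theta$ so small that
$$\sup_{t\ge\delta/p}|q_t(l_0,l_0^+)-1|\to0,\qquad\sup_{t>0}q_t(l_0,l_0^+)\le e^{Cp^{1/4}}.\tag{23}$$

*Step 3: travel times.* Take small $\eta_0,\delta'>0$. Let $n(x)$ be smooth and non-decreasing, equal to $\frac12\min(c_\theta,1)$ on $(0,\eta_0]$ and to $1-2\delta'$ on $[2\eta_0,\infty)$. By (d), $w\ge(1+\delta')\,p\,nA'$ on $[l_0,\infty)$ for large $p$.

The function $\tilde\Theta(x)=\int_0^x(nA')^{-1}$ is concave. Since $1/A'$ is integrable at $0$, (12) allows us to fix $\eta_0,\delta'$ so that
$$\tilde\Theta(x_0)+\tilde\Theta(x_1)<d_*/\bar\rho+\delta .$$
Let $l\in[l_0,1]$ and $\kappa=\epsilon p^2l$. On $[l,\infty)$ we have $(nA')^2\ge cl$. For small $\epsilon$, the function $u=e^{\kappa\tilde\Theta/p}\ge1$ therefore satisfies
$$\frac{\frac12u''-wu'}u\le\frac{\kappa\,\epsilon l}{2(nA')^2}-(1+\delta')\kappa\le-\kappa\qquad\text{on }[l,\infty).$$
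Optional stopping gives $\mathbb E_x^\varphi e^{\kappa H_l}\le e^{\kappa\tilde\Theta(x)/p}$ for $x\ge l$. We also require $\epsilon\le c_\theta/2$.

Now let $l\le\eta$. Let $H$ be the hitting time of $l$ from $x_0$. Let $H'$ be an independent hitting time of $l^+$, from a starting point with law $\varpi$ conditioned on $[2\eta,\infty)$. On a neighbourhood of $x_1$ we have $\tilde\Theta\le\tilde\Theta(x_1)+\delta$. Outside it we use (21), the linear growth of $\tilde\Theta$, and $\kappa/p\le\epsilon\eta p$. For small $\eta$ this yields
$$\mathbb Ee^{\kappa(H+H')}\le2e^{\kappa(d_*/\bar\rho+2\delta)/p}\le2e^{\kappa(T-2\delta/p)}.\tag{24}$$

*Step 4: decomposition by the minimum.* Choose levels $l_0<l_1<\dots<l_N=\eta$ with $l_j\le2l_{j-1}$ and $N=O(\log p)$. The event $\{H_\eta\le T\}$ is the disjoint union of
$$\mathcal E_0=\{H_{l_0}\le T\},\qquad\mathcal E_j=\{H_{l_j}\le T<H_{l_{j-1}}\}\quad(1\le j\le N).$$
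Apply the strong Markov property at $l_j$, then the symmetry of the kernel, then the strong Markov property at $l_j^+$. With $l_{-1}=0$, and with $H,H',\kappa$ as in Step 3 for $l=l_j$, this gives
$$\mathbb E^\varphi_{x_0}[g(X_T);X_T\ge2\eta,\ \mathcal E_j]=\varpi([2\eta,\infty))\;\mathbb E\big[q^{l_{j-1}}_{T-H-H'}(l_j,l_j^+);\ H+H'<T\big].$$
Here $\varpi([2\eta,\infty))\to1$.

Let $j\ge1$. By (d), $\tilde V\ge\kappa$ on $(l_{j-1},\infty)$. By (c), $\varphi(l_j)^{-2}\le\exp(Cpl_j^{3/2})$. So (22) and (24) bound the $j$-th term by
$$Cp\,e^{Cpl_j^{3/2}}\,\mathbb Ee^{-\kappa(T-H-H')}\le Cp\exp\big(Cpl_j^{3/2}-2\epsilon\delta\,pl_j\big).$$
If $C\sqrt\eta\le\epsilon\delta$, this is at most $Cp\,e^{-c\sqrt p}$. The sum over $j\ge1$ tends to zero.

For $j=0$, (24) gives $\mathbb P(H+H'>T-\delta/p)\le2e^{-\epsilon\delta pl_0}\le2e^{-c\sqrt p}$. By (23), this term tends to $1$. ∎

#### 5.2.3 Proof of Theorem 1

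It suffices to argue along a sequence $(y,T)$ with $\lambda\to\infty$. We may assume that either $y\to\infty$, or $y\to\bar y<\infty$ and $T\to0$. Fix $\delta>0$ with $d(R_1)/\bar\rho>d_*/\bar\rho+5\delta$, and take $\eta$ and $\mathcal E$ from Proposition 11. Then $f=f_{\mathcal E}+f_{\mathcal E'}$, where $\mathcal E'=\{H_\eta>T\}$.

**The main term.** Put $p=\lambda u$, $\hbar=\lambda^{-1/4}$ and $\xi=\hbar^2/d$. By (13), $\Phi(p)-py=d\lambda\,\Psi(u,\hbar,\xi)$, where
$$\Psi=\bar\rho\big(\tfrac12u^2-u\big)-\frac1{2\bar\rho}\sum_{j=0}^6e_j\hbar^{2+j}u^{3/2-j/4}+\xi\big(c_1d_*u^{1/2}+(c_2d_*-c_3)\hbar u^{1/4}\big).$$
For small $(\hbar,\xi)$ this function has a non-degenerate minimum at a point $\hat u$ near $1$. Both $\hat u$ and the minimal value $\Psi_*(\hbar,\xi)$ are analytic.

Let $\hat p=\lambda\hat u$. Then $\Phi'(\hat p)=y$, and $\Phi''(p)\sim\bar\rho^2T$ whenever $p\sim\lambda$. Since $\lambda\sqrt T\to\infty$, Proposition 11 applies at every order $\hat p+O(T^{-1/2})$. So the hypotheses of Lemma 6 hold with $v=\bar\rho^2$, and
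$$f_{\mathcal E}(y)\sim CT^{-1/2}\lambda^{-1/8}\exp\big(d\lambda\,\Psi_*(\hbar,\xi)\big).$$
Taylor's formula in $\xi$ gives
$$d\lambda\,\Psi_*(\hbar,\xi)=d\hbar^{-4}\Psi_*(\hbar,0)+\hbar^{-2}\partial_\xi\Psi_*(\hbar,0)+\frac1{2d}\partial_\xi^2\Psi_*(0,0)+o(1).$$
Since $\hat u=1+O(\hbar^2)$ at $\xi=0$, we have
$$\begin{aligned}\Psi_*(\hbar,0)&=-\tfrac12\bar\rho-c_1\hbar^2-c_2\hbar^3+\hbar^4\mathcal P(\hbar)+O(\hbar^9),\\ \partial_\xi\Psi_*(\hbar,0)&=c_1d_*+(c_2d_*-c_3)\hbar+\mathrm{const}\cdot\hbar^2+O(\hbar^3),\\ \partial_\xi^2\Psi_*(0,0)&=-c_1^2d_*^2/(4\bar\rho).\end{aligned}$$
The first line defines $\mathcal P$. Its remainder contributes $O(d\hbar^5)=O(T\hbar)=o(1)$. Hence $f_{\mathcal E}(y)$ is asymptotic to the right side of (6). In particular, $f_{\mathcal E}(y)=T^{-1/2}\exp(-(1+o(1))\,d^2/2T)$.

**Paths that stay away from the boundary.** Suppose first that $y\to\infty$. On $\mathcal E'$ we have $\bar Y\le s_0$ and $\Sigma\le(1-\tau(\eta)^2)T$. By (10),
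$$f_{\mathcal E'}(y)\le CT^{-1/2}\exp\Big(-\frac{(y-s_0)^2}{2(1-\tau(\eta)^2)T}\Big).$$
This is negligible, because $1-\tau(\eta)^2<\bar\rho^2$ and $d\sim y/\bar\rho$.

Suppose next that $y\to\bar y$ and $T\to0$. A Gaussian density with variance $\Sigma$, evaluated at $y$, is at most $\Sigma^{-1/2}$ times the mass of $[y-\sqrt\Sigma,y+\sqrt\Sigma]$. So (10) and Hölder's inequality give, for every $q>1$,
$$f_{\mathcal E'}(y)\le C_qT^{-1/2}\,\mathbb P\big(H_\eta>T,\ |Y_T-y|\le\sqrt T\big)^{1-1/q}.$$
The coefficients of (9) are bounded and Lipschitz on $\{x\ge\eta\}$. The large deviation upper bound and Lemma 9, with $q$ large, show that $\limsup T\log f_{\mathcal E'}(y)<-d(e^{\bar y})^2/2$. This is again negligible, and Theorem 1 is proved. ∎

### 5.3 Comments on the remaining cases

In the Heston example of [DFJV2], a formal use of the smooth theory gets the algebraic factor wrong. In the SABR model, ignoring the boundary gets the leading exponential rate wrong. Measuring distance within the state space repairs that rate, but Corollary 3 shows that the expansion is still not of the form (1).

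We have not treated the transition at $K=K_*$ beyond leading order, nor the endpoint cases $\beta\in\{0,1\}$ and $|\rho|=1$. For $\beta=0$ the repulsive term in $V_p$ disappears, and we expect the classical $T^{-1/3}$ correction of [IK, Hs] to take its place.

## References

[AKS] A. Antonov, M. Konikov, M. Spector, SABR spreads its wings, *Risk* (2013).

[AP] L. Andersen, V. Piterbarg, Moment explosions in stochastic volatility models, *Finance Stoch.* 11 (2007).

[BBF] H. Berestycki, J. Busca, I. Florent, Computing the implied volatility in stochastic volatility models, *Comm. Pure Appl. Math.* 57 (2004).

[BFL] S. Benaim, P. Friz, R. Lee, On Black–Scholes implied volatility at extreme strikes, in *Frontiers in Quantitative Finance*, Wiley, 2008.

[BPW] M. Barski, B. Polaczyk, M. Wiśniewolski, An explicit distributional representation for the SABR model via explosive diffusions, arXiv:2611.40813.

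[CY] N. Chen, N. Yang, The principle of not feeling the boundary for the SABR model, *Quant. Finance* 19 (2019).

[DFJV1] J.-D. Deuschel, P. Friz, A. Jacquier, S. Violante, Marginal density expansions for diffusions and stochastic volatility I: Theoretical foundations, *Comm. Pure Appl. Math.* 67 (2014).

[DFJV2] J.-D. Deuschel, P. Friz, A. Jacquier, S. Violante, Marginal density expansions for diffusions and stochastic volatility II: Applications, *Comm. Pure Appl. Math.* 67 (2014).

[DHT] L. Döring, B. Horvath, J. Teichmann, Functional analytic (ir-)regularity properties of SABR-type processes, arXiv:1701.02015.

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FGGS] P. Friz, S. Gerhold, A. Gulisashvili, S. Sturm, On refined volatility smile expansion in the Heston model, *Quant. Finance* 11 (2011).

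[FJO] M. Fukasawa, A. Jacquier, M. Oumgari, Feeling the generalised rough SABR boundary, arXiv:2610.21841.

[GHJ] A. Gulisashvili, B. Horvath, A. Jacquier, Mass at zero in the uncorrelated SABR model and implied volatility asymptotics, *Quant. Finance* 18 (2018).

[HKLW] P. Hagan, D. Kumar, A. Lesniewski, D. Woodward, Managing smile risk, *Wilmott Magazine* (2002).

[HL] P. Henry-Labordère, *Analysis, Geometry, and Modeling in Finance*, Chapman & Hall/CRC, 2008.

[HLW] P. Hagan, A. Lesniewski, D. Woodward, Probability distribution in the SABR model of stochastic volatility, in *Large Deviations and Asymptotic Methods in Finance*, Springer, 2015.

[Hs] P. Hsu, Short-time asymptotics of the heat kernel on a concave boundary, *SIAM J. Math. Anal.* 20 (1989).

[IK] N. Ikeda, S. Kusuoka, Short time asymptotics for fundamental solutions of diffusion equations, Lecture Notes in Math. 1322, Springer, 1988.

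[Ob] J. Obłój, Fine-tune your smile: correction to Hagan et al., *Wilmott Magazine* (2008).

[Ol] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[Pa] L. Paulot, Asymptotic implied volatility at the second order with application to the SABR model, arXiv:0906.0658.

[PZ] D. Pirjol, L. Zhu, VIX options in the SABR model, *Oper. Res. Lett.* (2025).
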